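# Defining relations of PBW-graded modules in orthogonal types

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $\mathfrak g=\mathfrak n^+\oplus\mathfrak h\oplus\mathfrak n^-$ be a complex simple Lie algebra and $\lambda$ a dominant integral weight. The PBW filtration of $V(\lambda)$ is $V(\lambda)_k=U(\mathfrak n^-)_{\le k}\,v_\lambda$. Its associated graded module is
$$V(\lambda)^a=S(\mathfrak n^-)/I(\lambda).$$
Write $\circ$ for the action of the Borel subgroup $B$ on $\mathfrak n^-=\mathfrak g/\mathfrak b$, and put
$$J(\lambda)=S(\mathfrak n^-)\Big(U(\mathfrak n^+)\circ\operatorname{span}\{f_\beta^{\langle\lambda,\beta^\vee\rangle+1}:\beta\in\Delta_+\}\Big).$$
Always $J(\lambda)\subseteq I(\lambda)$. The question is whether equality holds.

**Previous results.** The equality $I(\lambda)=J(\lambda)$ was proved:

* for all $\lambda$ in types $A$ and $C$, by Feigin, Fourier and Littelmann [FFL1, FFL2];
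* for multiples of the minuscule and cominuscule weights and of $(F_4,\omega_4)$ and $(G_2,\omega_1)$, by Backhaus and Desczyk [BD];
* for all $\lambda$ in type $G_2$, and for $m\omega_i$ in type $B_r$ when $i\le3$ or $r\le4$, by Backhaus and Kus [BK]. Equality for all $m\omega_i$ in type $B_r$ is part of a conjecture of theirs.

Backhaus and Desczyk also prove that their modules are *FFL modules*, called favourable in [FFL3]. In particular, there is a normal polytope $P$ such that the lattice points of $mP$ index a monomial basis of $V(m\lambda)^a$ for every $m$.

For general weights in orthogonal types, the results I know concern other degenerations, such as Makhlin's weighted filtration [Ma1] and the partial abelianisations of [EFFS].

**New results.** The main theorem completes the classical types.

**Theorem 1.** *If $\mathfrak g$ is of type $B_r$ or $D_r$, then $I(\lambda)=J(\lambda)$ for every dominant integral weight $\lambda$. Moreover, the algebra $A=\bigoplus_\lambda (V(\lambda)^a)^*$ is a finitely generated normal Gorenstein domain.*

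The first assertion follows from the second by a criterion valid in all types.

**Theorem 2.** *If $A$ is finitely generated and normal, then $I(\lambda)=J(\lambda)$ for all $\lambda$.*

Write the highest root as $\sum a_i\alpha_i$. The *depth* of $\lambda$ is the sum of the $a_i$ with $\langle\lambda,\alpha_i^\vee\rangle\neq0$.

**Theorem 3.** *In every type, $I(\lambda)=J(\lambda)$ if $\lambda$ has depth at most $2$.*

In Bourbaki's numbering, this adds the following exceptional cases.

| Type | Weights |
|---|---|
| $E_6$ | $m\omega_2,\ m\omega_3,\ m\omega_5,\ m\omega_1+m'\omega_6$ |
| $E_7$ | $m\omega_1,\ m\omega_2,\ m\omega_6$ |
| $E_8$ | $m\omega_1,\ m\omega_8$ |
| $F_4$ | $m\omega_1$ |

In contrast, the FFL property does not extend to all rectangular weights.

**Theorem 4.** *Let $m$ be odd, and let $\lambda=m\omega_2$ in type $E_7$ or $\lambda=m\omega_1$ in type $E_8$. Then the Cartan map $V(2\lambda)^a\to V(\lambda)^a\otimes V(\lambda)^a$ is not injective, and $V(\lambda)$ is not an FFL module for any homogeneous monomial order.*

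The Cartan map is injective in types $A$ and $C$ [FFL1, FFL2]. For Demazure modules, counterexamples were found by Makhlin [Ma2].

I do not construct polytopes in types $B$ and $D$. The presentation for weights of depth at least $3$ in types $F_4,E_6,E_7,E_8$ is left open.

## 2. The algebra of initial forms

The algebra $A$ and the group $G^a$ below go back to [Fe, FFL3].

Let $G$ be simply connected, with $B=TU$ and weight lattice $\Lambda$, and put $N=|\Delta_+|$. Let $R=\mathbb C[G/U]=\bigoplus_\lambda V(\lambda)^*$. Use the open chart
$$\mathfrak n^-\times T\to G/U,\qquad(\xi,h)\mapsto\exp(\xi)hU,$$
and write $\tau^\lambda$ for the function $\lambda(h)$. The chart is the locus $\tau^\rho\ne0$ in $\operatorname{Spec}R$. An element $s\in V(\lambda)^*$ restricts to $s(\xi)\tau^\lambda$, where $s(\xi)=\langle s,\exp(\xi)v_\lambda\rangle$.

The space $V(\lambda)_k$ is spanned by the vectors $\xi^jv_\lambda$ with $j\le k$. Hence $s(\xi)$ has order at least $k$ at $0$ if and only if $s$ vanishes on $V(\lambda)_{k-1}$.

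Let $A_\lambda\subset\mathbb C[\mathfrak n^-]$ be the span of the lowest homogeneous parts of the polynomials $s(\xi)$. Then $(V(\lambda)^a)^*\cong A_\lambda$, with $\sigma$ corresponding to the polynomial $x\mapsto\langle\sigma,\exp(x)v_\lambda\rangle$. Equivalently, $A_\lambda$ consists of the polynomials killed by $I(\lambda)$, acting by differential operators with constant coefficients.

Put $\Omega=\mathfrak n^-\times T$, with coordinates $(x,h)$. Lowest parts multiply, so
$$A=\bigoplus_\lambda A_\lambda\tau^\lambda\subset\mathbb C[\Omega]$$
is a subalgebra, and $A[\tau^{-\rho}]=\mathbb C[\Omega]$. Let $Y=\operatorname{Spec}A$. A point of $Y$ is given by a collection of vectors $y_\lambda\in V(\lambda)^a$. The point $(x,h)\in\Omega$ is the collection $\lambda(h)\exp(x)v_\lambda$.

The connected group $G^a=\mathfrak n^-\rtimes B$, in which $\mathfrak n^-$ is a vector group, acts on all the $V(\lambda)^a$ and on $Y$. On $\Omega$ the action is
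$$(x_0,b)\cdot(x,h)=(x_0+b\circ x,\ \bar b h),\tag{1}$$
where $\bar b$ is the image of $b$ in $T$.

We also need the Rees algebra
$$\mathcal R=\bigoplus_{\lambda}\bigoplus_{k\in\mathbb Z}z^{-k}\{s\in V(\lambda)^*:\operatorname{ord}_0s\ge k\},\qquad \mathcal Y=\operatorname{Spec}\mathcal R .$$
Substituting $\xi=zx$ gives
$$\mathcal R/z\mathcal R=A,\qquad \mathcal R[z^{-1}]=R[z^{\pm1}],\qquad \mathcal R[\tau^{-\rho}]=\mathbb C[\Omega][z].\tag{2}$$
The component $\mathcal R_\lambda$ is the $\mathbb C[z]$-dual of the lattice $L_\lambda=\sum_kz^kV(\lambda)_k[z]$, and $L_\lambda/zL_\lambda=V(\lambda)^a$. By construction, $\mathcal R$ is the Cox ring of the blow-up of $G/B$ at $eB$.

## 3. Proof of Theorem 2

We lift general boundary points of $Y$ to arcs in $G/U$ and put these arcs in normal form. This is suggested by the relation between PBW filtrations and Iwahori modules in [CF, FM], but no result of those papers is needed.

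Let $p$ be a polynomial killed by $J(\lambda)$. Both ideals are homogeneous, so it suffices to show that $p\in A_\lambda$. Since $(b\circ f_\beta)^{\langle\lambda,\beta^\vee\rangle+1}\in J(\lambda)$, we have
$$\deg_t\,p(x_0+t\,b\circ f_\beta)\le\langle\lambda,\beta^\vee\rangle\qquad(x_0\in\mathfrak n^-,\ b\in B,\ \beta\in\Delta_+).\tag{3}$$

The function $\phi=p\,\tau^\lambda$ is regular on $\Omega$. As $Y$ is normal, it suffices to show that $\phi$ has no pole along any component $D$ of the divisor $Y\setminus\Omega$. Suppose that it has a pole along $D$.

Let $D^\circ$ be the set of points of $D$ that are smooth on both $D$ and $Y$ and lie on no other component of $Y\setminus\Omega$. This set is dense in $D$ and $G^a$-stable. Choose $y\in D^\circ$ at which $1/\phi$ is regular and vanishes.

**Step 1: a normal form for $y$.** By the graded Nakayama lemma, $z$ and lifts of homogeneous generators of $A$ generate $\mathcal R$. So $z:\mathcal Y\to\mathbb A^1$ is flat and of finite type, and it is smooth at $y$.

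Put $O=\mathbb C[[z]]$ and $K=\mathbb C((z))$. The completed local ring of $\mathcal Y$ at $y$ is a power series ring over $O$, in which $\tau^\rho\ne0$. Hence $y$ lifts to an $O$-point of $\mathcal Y$ on which $\tau^\rho$ is not identically zero. By (2), this point is a collection
$$g\,v_\mu\in L_\mu\otimes_{\mathbb C[z]}O\qquad(\mu\text{ dominant})$$
for some $g\in G(K)$.

The Iwahori subgroup $\mathcal I=\exp(z\,\mathfrak n^-[[z]])\,B(O)$ preserves these lattices. The element $\exp(zx(z))\,b(z)$ acts modulo $z$ as $(x(0),b(0))\in G^a$. By the Iwasawa and Bruhat decompositions,
$$g\in\mathcal I\,\dot w\,d(z)\,U(K)$$
for some Weyl group element $w$ and some cocharacter $d$ of $T$. Therefore $y=\gamma y_0$, where $\gamma\in G^a$ and $y_0\in D^\circ$ is the reduction of the collection $z^{\langle\mu,d\rangle}\dot wv_\mu$. The $\mu$-component of $y_0$ is either zero, or has weight $w\mu$ and PBW degree $\langle\mu,d\rangle$.

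**Step 2: a transversal curve.** Let $(t,c)\in\mathbb T=T\times\mathbb C^*$ act on the part of $V(\mu)^a$ of weight $\nu$ and degree $k$ by the scalar $(\nu-w\mu)(t)\,c^{\,k-\langle\mu,d\rangle}$. This defines an action on $Y$ that preserves $\Omega$ and fixes $y_0$.

Let $\kappa$ be the character $(t,c)\mapsto c$, and let $x_\beta$ be the coordinate of $f_\beta$. On $\Omega$, the action scales the coordinates by the characters
$$\operatorname{wt}x_\beta=\kappa-\beta,\qquad\operatorname{wt}\tau^\mu=\mu-w\mu-\langle\mu,d\rangle\kappa.\tag{4}$$

Choose a regular system of parameters $u,u_2,u_3,\dots$ of $Y$ at $y_0$ consisting of $\mathbb T$-eigenfunctions, with $u$ a local equation of $D$. Let $C$ be the component of $\{u_2=u_3=\dots=0\}$ through $y_0$. This is a $\mathbb T$-stable curve that meets $\Omega$ and has local parameter $u$ at $y_0$.

Put $\chi=\operatorname{wt}u$. If an eigenfunction $f$ has finite order $e$ on $C$ at $y_0$, then $f/u^e$ is nonzero at a fixed point, so $\operatorname{wt}f=e\chi$. The order of $\tau^\mu|_C$ is $\langle\mu,d'\rangle$ for some cocharacter $d'$, and $\langle\rho,d'\rangle>0$ because $y_0\notin\Omega$. Thus
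$$\mu-w\mu-\langle\mu,d\rangle\kappa=\langle\mu,d'\rangle\chi\qquad\text{for all }\mu.\tag{5}$$

If $\chi=0$, then $w=1$ and $d=0$, which gives $y_0\in\Omega$. So $\chi\ne0$, and $\mathbb T$ has a dense orbit in $C$. Every eigenfunction on $C$ is therefore a constant times a power of $u$.

**Step 3: $\phi$ is bounded on $\gamma C$ near $y$.** If all $x_\beta$ vanish on $C$, then by (1) the function $\phi\circ\gamma|_C$ is a constant times $\tau^\lambda$. It is regular at $y_0$.

Otherwise exactly one $x_\beta$ is nonzero on $C$, since the characters $\kappa-\beta$ are pairwise nonproportional. We have $\kappa-\beta=e\chi$, where $e$ is the order of $x_\beta$. Comparing coefficients of $\kappa$ gives $e=\pm1$. Now (5) becomes
$$d=-e\,d',\qquad w\mu=\mu-\langle\mu,d\rangle\beta .$$
Since $d\ne0$ and $w$ is an isometry, $w=s_\beta$ and $d=\beta^\vee$. The inequality $\langle\rho,d'\rangle>0$ then forces $e=-1$ and $d'=\beta^\vee$. Writing $\gamma=(x_0,b)$, we obtain
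$$\phi\circ\gamma|_C=c_1\,u^{\langle\lambda,\beta^\vee\rangle}\,p(x_0+c_2u^{-1}\,b\circ f_\beta)$$
for constants $c_1,c_2$. By (3), this is regular at $u=0$.

Both cases contradict the vanishing of $1/\phi$ at $y$. Hence $\phi\in A$, that is, $p\in A_\lambda$. ∎

## 4. Proof of Theorem 1

Let $G=\operatorname{Spin}_n$ with $n\ge5$.

### 4.1. A system of minors

Take a basis of $\mathbb C^n$ with $(e_a,e_b)=1$ if $a+b=n+1$ and $0$ otherwise. Let $\mathfrak b$ consist of the upper triangular elements of $\mathfrak{so}_n$. For $x\in\mathfrak n^-$ put $x_{ab}=(xe_a,e_b)=-x_{ba}$. The $x_{ab}$ indexed by
$$\mathcal C=\{(a,b):1\le a<b,\ a+b\le n\}$$
are coordinates on $\mathfrak n^-$. Let $dx$ be the wedge product of their differentials.

For $1\le k<n/2$, the vector $e_1\wedge\dots\wedge e_k$ is a highest weight vector of weight $\varpi_k=\varepsilon_1+\dots+\varepsilon_k$. For a $k$-element set $M\subseteq\{1,\dots,n-k\}$, the function
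$$s_M(g)=\det\big((ge_a,e_b)\big)_{a\le k,\ b\in M}$$
therefore lies in $V(\varpi_k)^*$. For $a+b\le n$ we have $(\exp(x)e_a,e_b)=x_{ab}+$ higher terms. Hence
$$\det(x_{ab})_{a\le k,\ b\in M}\in A_{\varpi_k}.\tag{6}$$
The function $(\exp(x)e_1,e_1)$ has lowest part $-q/2$, so
$$q:=\sum_{b=2}^{n-1}x_{1b}\,x_{1,n+1-b}\in A_{\omega_1}.\tag{7}$$

For $(a,b)\in\mathcal C$ put
$$P_{ab}=\det(x_{ij})_{1\le i\le a,\ b-a<j\le b},$$
and put $P_{0b}=1$. List the variables row by row: $x_{12},x_{13},\dots,x_{23},\dots$. Use the lexicographic monomial order in which earlier variables are larger. These minors have two properties.

* The leading term of $P_{ab}$ is $\prod_{i\le a}x_{i,i+b-a}$. Indeed, the smallest row index is smaller than every column index, so variables with that index occur only in the first row. Expand along that row and repeat.
* We have $P_{ab}=x_{ab}P_{a-1,b-1}+Q_{ab}$, where $P_{a-1,b-1}$ and $Q_{ab}$ involve only variables earlier than $x_{ab}$.

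For $1\le c\le n-2$, the diagonal $b-a=c$ of $\mathcal C$ has $k_c=\lfloor(n-c)/2\rfloor$ cells. Put
$$F_c=P_{k_c,k_c+c}\in A_{\varpi_{k_c}}.$$
The product $\prod_cF_c$ has leading term $\prod_{\mathcal C}x_{ab}$. Also
$$\sum_c\varpi_{k_c}=\sum_i(n-2i)\varepsilon_i=2\rho.\tag{8}$$
The Jacobian matrix of the $P_{ab}$ is triangular, with diagonal entries $P_{a-1,b-1}$. Telescoping along each diagonal of $\mathcal C$ gives
$$dx=\pm\prod_cF_c\cdot\bigwedge_{(a,b)\in\mathcal C}d\log P_{ab}.\tag{9}$$

### 4.2. Finite generation and the canonical module

The Frobenius splitting below is modelled on the splittings of maximal multiplicity in types $A$ and $C$ [LMP, Th]. Their relation with the PBW filtration was observed by Hague [Ha].

**Proposition 5.** *The algebra $A$ is finitely generated and Gorenstein. Its canonical module is generated by the form*
$$\theta=\tau^{2\rho}\,dx\wedge d\log\tau,\qquad d\log\tau:=\bigwedge_id\log\tau^{\omega_i}.$$

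*Proof.* We use three published results.

1. Let $X$ be a smooth projective variety in characteristic $p$, and let $F\in H^0(X,-K_X)$. If the expansion of $F^{p-1}$ in local coordinates $x_i$ at some point contains $\prod x_i^{p-1}$ with nonzero coefficient, then a scalar multiple of $F^{p-1}$ defines a Frobenius splitting of $X$ (Mehta–Ramanathan; see [BrK, §1.3]). The pair $(X,\operatorname{div}F)$ is then $F$-pure.
2. A pair of a smooth complex variety and an effective divisor is log canonical if its reductions are $F$-pure for all large $p$ [HW, §3].
3. The Cox ring of a $\mathbb Q$-factorial complex projective variety of Fano type is finitely generated and has log terminal singularities [GOST, Theorem 1.1]. In particular it is normal and Cohen–Macaulay.

Let $X=G/B$. By (8),
$$F=\prod_c s_{\{c+1,\dots,c+k_c\}}\in V(2\rho)^*=H^0(X,-K_X).$$
This section is defined over $\mathbb Q$. Its lowest part at $eB$ is $\prod_cF_c$, which has degree $N$ and leading term $\prod x_{ab}$. So $\prod x_{ab}^{p-1}$ has coefficient $1$ in $F^{p-1}$. By results 1 and 2, the pair $(X,Z)$ is log canonical, where $Z=\operatorname{div}F$.

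Let $\pi:\widetilde X\to X$ be the blow-up of $eB$, with exceptional divisor $E$, and let $\widetilde Z$ be the strict transform of $Z$. Take a rational number $0<\epsilon<1/N$. The pair $(X,(1-\epsilon)Z)$ is klt, and
$$\pi^*\big(K_X+(1-\epsilon)Z\big)=K_{\widetilde X}+\Delta,\qquad\Delta=(1-\epsilon)\widetilde Z+(1-\epsilon N)E\ge0.$$
Thus $(\widetilde X,\Delta)$ is klt, and $-(K_{\widetilde X}+\Delta)\sim_{\mathbb Q}-\epsilon\pi^*K_X$ is nef and big. By Kodaira's lemma, $\widetilde X$ is of Fano type. By result 3, $\mathcal R$ is finitely generated, normal and Cohen–Macaulay.

The $G$-invariant volume form on $G/U$ restricts to a multiple of $\tau^{2\rho}d\xi\wedge d\log\tau$, since both forms are invariant under the opposite Borel subgroup. By (2), the form
$$\theta\wedge dz=z^{-N}\tau^{2\rho}\,d\xi\wedge d\log\tau\wedge dz$$
is regular and nowhere zero on $(G/U\times\mathbb C^*)\cup(\Omega\times\mathbb A^1)$. The complement of this open set in $\mathcal Y$ has codimension at least two. So this form generates $\omega_{\mathcal Y}$, and $\mathcal Y$ is Gorenstein. Adjunction for the Cartier divisor $Y=\{z=0\}$ finishes the proof. ∎

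### 4.3. A strict inequality

Let $D$ be a prime divisor, with local equation $u$, on a normal variety whose function field contains $\mathbb C(\mathfrak n^-)$. For a nonzero rational differential form $\eta$, let $\delta(\eta)$ be the least integer $e$ such that $u^e\eta$ has at most a logarithmic pole at the generic point of $D$. Put $\delta(0)=-\infty$.

On functions, $\delta$ is the order of the pole. In general,
$$\delta(f\eta)=\delta(f)+\delta(\eta),\qquad\delta(\eta\wedge\eta')\le\delta(\eta)+\delta(\eta'),\qquad\delta(df)\le\delta(f).$$

**Lemma 6.** *Let $\mathfrak g=\mathfrak{so}_n$ with $n\ge3$. Suppose that $\delta$ is $B$-invariant on $\mathbb C[\mathfrak n^-]$. Let $\ell:\Lambda\to\mathbb Z$ be a nonzero homomorphism such that $\delta(p)\le\ell(\lambda)$ for all dominant $\lambda$ and all $p\in A_\lambda$. Then*
$$\delta(dx)<\ell(2\rho).$$

*Proof.* Since $1\in A_\lambda$, the function $\ell$ is nonnegative on dominant weights, and so $\ell(\rho)>0$. For $n=3,4$ all positive roots are simple and $x_{\alpha_i}\in A_{\omega_i}$. Then $\delta(dx)\le\ell(\rho)<\ell(2\rho)$.

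Let $n\ge5$, assume the lemma for $n-2$, and suppose that $\delta(dx)\ge\ell(2\rho)$. By (8) and (9), this forces
$$\delta(F_c)=\ell(\varpi_{k_c})\ \text{ for all }c,\qquad\delta\Big(\bigwedge d\log P_{ab}\Big)=0.\tag{10}$$
Put $\ell_1=\ell(\omega_1)$ and $\delta_b=\delta(x_{1b})$ for $2\le b\le n-1$. Then $\delta_b\le\ell_1$ by (6). Also $\delta_{n-1}=\ell_1$, because $F_{n-2}=x_{1,n-1}$.

**Step 1: $\delta_b=\ell_1$ for some $b\le\lceil n/2\rceil$.** Let $1\le k\le\lfloor n/2\rfloor-1$, and consider the matrix $(x_{ab})_{a\le k,\,b\le n-k}$. Its minor on the columns $n-2k,\dots,n-k-1$ is $F_{n-2k-1}$. By (6) and (10), no maximal minor of this matrix has larger $\delta$.

By Cramer's rule, column $n-k$ is a linear combination of these $k$ columns whose coefficients satisfy $\delta\le0$. The first row gives
$$\delta_{n-k}\le\max_{2\le b<n-k}\delta_b .$$
The index $n-k$ runs through all integers from $\lceil n/2\rceil+1$ to $n-1$, so the claim follows.

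**Step 2: $\delta_b=\delta_{n+1-b}=\ell_1$ for some $b$.** Take $b$ from Step 1. If $b=(n+1)/2$, there is nothing to prove. If $b<n/2$, then $x_{1b}$ lies in the span of the $B$-translates of $x_{1,n+1-b}$. Invariance gives $\delta_{n+1-b}\ge\delta_b=\ell_1$.

It remains to treat the case where $n$ is even, $\delta_{n/2}=\ell_1$, and $\delta_b<\ell_1$ for all $b<n/2$. Interchanging $e_{n/2}$ and $e_{n/2+1}$ gives another basis with the same Gram matrix. It defines the same $B$, $T$ and weights $\varpi_k$. Step 1 in that basis gives $\delta_{n/2+1}=\ell_1$, as required.

**Step 3: $\ell_1=0$.** By (10), the forms $d\log P_{ab}$ are part of a basis of the module of logarithmic $1$-forms over the local ring of $D$. They include the forms $d\log x_{1b}$. Since
$$dq=2\sum_bx_{1b}\,x_{1,n+1-b}\,d\log x_{1b},$$
we get from (7) and Step 2 that
$$\ell_1\ge\delta(q)\ge\delta(dq)=\max_b(\delta_b+\delta_{n+1-b})=2\ell_1 .$$
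Hence $\ell_1=0$.

**Step 4: induction.** Use primes for objects attached to the subalgebra $\mathfrak{so}_{n-2}$ acting on $e_2,\dots,e_{n-1}$. By Step 3, $\ell$ factors through a nonzero homomorphism $\ell'$ on $\Lambda'=\Lambda/\mathbb Z\omega_1$. Moreover $\ell'(2\rho')=\ell(2\rho)$.

Let $\mathfrak u\subset\mathfrak n^-$ be the ideal spanned by the $f_\beta$ with $\alpha_1$ in the support of $\beta$. Then $\mathfrak n^-/\mathfrak u=\mathfrak n'^-$ and $V(\lambda)/\mathfrak uV(\lambda)=V'(\lambda')$. Pulling back functionals gives $A'_{\lambda'}\subseteq A_\lambda$. The inclusion $\mathbb C[\mathfrak n'^-]\subset\mathbb C[\mathfrak n^-]$ is $B'$-equivariant. So the induction hypothesis applies, and
$$\delta(dx)\le\sum_b\delta_b+\delta(dx')\le\delta(dx')<\ell(2\rho).$$
This is a contradiction. ∎

### 4.4. Normality

Let $\nu:\overline Y\to Y$ be the normalization and $\mathfrak c\subseteq A$ the conductor. Duality for finite morphisms and Proposition 5 give
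$$\nu_*\omega_{\overline Y}=\mathcal Hom(\nu_*\mathcal O_{\overline Y},\omega_Y)=\mathfrak c\,\theta .$$
It therefore suffices to show that $\theta$ has no pole along any prime divisor $D$ of $\overline Y$, for then $1\in\mathfrak c$.

The form $\theta$ is regular on $\Omega$, so we may assume $D\subset\overline Y\setminus\Omega$. The connected group $B$ acts on $\overline Y$ and preserves $\Omega$, so it preserves $D$. Hence $\delta$ is $B$-invariant.

Put $\ell(\lambda)=\operatorname{ord}_D\tau^\lambda$. Then $\ell(\rho)>0$. For $p\in A_\lambda$ the function $p\tau^\lambda$ is regular, so $\delta(p)\le\ell(\lambda)$. Lemma 6 gives
$$\delta(\theta)\le-\ell(2\rho)+\delta(dx)\le-1 .$$
So $\theta$ is $u$ times a logarithmic form, and is regular along $D$.

Thus $A$ is normal. Theorem 1 now follows from Proposition 5 and Theorem 2. ∎

## 5. Weights of depth at most two

Let $\lambda$ have depth at most $2$. Define $H\in\mathfrak h$ by $\alpha_i(H)=1$ if $\langle\lambda,\alpha_i^\vee\rangle\neq0$, and $\alpha_i(H)=0$ otherwise. Its eigenspaces give a grading $\mathfrak g=\bigoplus_{|j|\le2}\mathfrak g_j$. Put
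$$\mathfrak k=\mathfrak g_{-2}\oplus\mathfrak g_0\oplus\mathfrak g_2,\qquad\bar{\mathfrak g}=\mathfrak k\ltimes(\mathfrak g_{-1}\oplus\mathfrak g_1),$$
where $\mathfrak g_{-1}\oplus\mathfrak g_1$ is made an abelian ideal. The reductive algebra $\mathfrak k$ inherits its positive roots from $\mathfrak g$.

### Proof of Theorem 3

Induce the character $\lambda$ from $\mathfrak g_0\oplus\mathfrak g_1\oplus\mathfrak g_2$ to $\bar{\mathfrak g}$. This gives a module
$$\mathcal M=S(\mathfrak g_{-1}\oplus\mathfrak g_{-2})\,v .$$

Let $\Gamma$ consist of the simple roots of $\mathfrak g$ in $\mathfrak g_1$ and the simple roots of $\mathfrak k$ in $\mathfrak g_2$. For $\gamma\in\Gamma$, let $C_\gamma\subset S(\mathfrak g_{-1}\oplus\mathfrak g_{-2})$ be the simple $\mathfrak g_0$-module with highest weight vector $f_\gamma^{\langle\lambda,\gamma^\vee\rangle+1}$. Let $\beta$ be the image of $\gamma$ under the longest element of the Weyl group of $\mathfrak g_0$. This element fixes $\lambda$, so
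$$C_\gamma=U(\mathfrak n^+\cap\mathfrak g_0)\circ f_\beta^{\langle\lambda,\beta^\vee\rangle+1}.\tag{11}$$

The space $\mathfrak g_2$ kills $C_\gamma v$. If $\gamma(H)=1$, this holds because $\mathfrak g_2$ kills $S(\mathfrak g_{-1})v$. If $\gamma(H)=2$, it holds because $f_\gamma^{\langle\lambda,\gamma^\vee\rangle+1}v$ is a singular vector for $\mathfrak k$. Hence the $\bar{\mathfrak g}$-submodule generated by the spaces $C_\gamma v$ is
$$\mathcal N=S(\mathfrak g_{-1}\oplus\mathfrak g_{-2})\,S(\mathfrak g_1)\sum_\gamma C_\gamma v .$$

On $\mathcal M$, the space $\mathfrak g_1$ acts by the derivations that $\circ$ induces on $S(\mathfrak n^-)/(\mathfrak n^-\cap\mathfrak g_0)$. The ideal $J(\lambda)$ contains $\mathfrak n^-\cap\mathfrak g_0$. So (11) gives surjections
$$Q:=\mathcal M/\mathcal N\ \twoheadrightarrow\ S(\mathfrak n^-)/J(\lambda)\ \twoheadrightarrow\ V(\lambda)^a.\tag{12}$$

In $Q$, the module $U(\mathfrak k)v$ is finite-dimensional, and $Q=S(\mathfrak g_{-1}\oplus\mathfrak g_1)U(\mathfrak k)v$. Thus $Q$ is a direct sum of finite-dimensional simple $\mathfrak k$-modules. The $\mathfrak g_0$-module $Q/\mathfrak g_{-2}Q$ is a quotient of
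$$S(\mathfrak g_{-1})v\Big/\sum_{\gamma\in\Gamma,\ \gamma(H)=1}S(\mathfrak g_{-1})\,C_\gamma v .$$
This last module is $V(\lambda)/\mathfrak g_{-2}V(\lambda)$, by the standard presentation of $V(\lambda)$ as a quotient of a parabolic Verma module.

If $E_\mu$ is the simple $\mathfrak k$-module of highest weight $\mu$, then $E_\mu/\mathfrak g_{-2}E_\mu$ is the simple $\mathfrak g_0$-module of highest weight $\mu$. Therefore $[Q:E_\mu]\le[V(\lambda):E_\mu]$ for all $\mu$. Hence $\dim Q\le\dim V(\lambda)$, and both maps in (12) are isomorphisms. ∎

### Proof of Theorem 4

The preceding proof shows that $V(\lambda)^a=Q$ is isomorphic to $V(\lambda)$ as a $\mathfrak k$-module.

Grade $\bar{\mathfrak g}$ by putting $\mathfrak k$ in degree $0$ and $\mathfrak g_{\pm1}$ in degree $1$. The submodule $\mathcal N$ is homogeneous. So $Q=\bigoplus_jQ_j$ as a $\mathfrak k$-module, where $Q_j$ is spanned by the monomials with exactly $j$ factors from $\mathfrak g_{-1}$. The element $H$ acts on $Q_j/\mathfrak g_{-2}Q_j$ by $\lambda(H)-j$. Consequently
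$$\operatorname{top}(\lambda):=\max\{j:Q_j\ne0\}=\lambda(H)-\min\{\mu(H):[V(\lambda):E_\mu]\ne0\}.\tag{13}$$

For $(E_7,\omega_2)$ we have $\mathfrak k=\mathfrak{sl}_8$, and for $(E_8,\omega_1)$ we have $\mathfrak k=\mathfrak{so}_{16}$. In both cases $\mathfrak k$ is simple, and $H$ is nonzero and dominant. So $\mu(H)>0$ for every nonzero dominant weight $\mu$ of $\mathfrak k$.

Both symmetric pairs $(\mathfrak g,\mathfrak k)$ are split. By the Cartan–Helgason theorem [He, Ch. V, §4], a simple $\mathfrak g$-module then has a nonzero $\mathfrak k$-invariant vector if and only if its highest weight lies in $2\Lambda$. For $\lambda$ as in Theorem 4, formula (13) gives $\operatorname{top}(\lambda)<\lambda(H)$ and $\operatorname{top}(2\lambda)=2\lambda(H)$. Hence
$$\operatorname{top}(2\lambda)>2\operatorname{top}(\lambda).$$
For example, in type $E_7$ we get $\operatorname{top}(\omega_2)\le3$ and $\operatorname{top}(2\omega_2)=7$.

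The Cartan map preserves the number of factors from $\mathfrak g_{-1}$, so it is not injective.

Finally, let $\Sigma_1,\Sigma_2\subset\mathbb Z_{\ge0}^{\Delta_+}$ index any monomial bases of $V(\lambda)^a$ and $V(2\lambda)^a$. Some monomial in $\Sigma_2$ has $\operatorname{top}(2\lambda)$ factors from $\mathfrak g_{-1}$. Every monomial in $\Sigma_1+\Sigma_1$ has at most $2\operatorname{top}(\lambda)$ such factors. So $\Sigma_2\neq\Sigma_1+\Sigma_1$, and $V(\lambda)$ is not an FFL module. ∎
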